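# A short proof of the Rimányi–Tarasov–Varchenko formula for conormal bundles of Schubert varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rimányi, Tarasov and Varchenko expressed the equivariant class of the conormal bundle of a Grassmannian Schubert variety as a sum of Yangian weight functions. We prove their theorem by counting linear factors. If the two sides differed, then at a suitable fixed point their difference would be a nonzero polynomial of degree $kn$ with $kn+1$ linear factors. The proof uses no identity among weight functions and no characteristic classes of singular varieties. It works equally well for any Borel-equivariant map from a smooth projective variety with finitely many torus-fixed points.

## 1. The theorem and its known proofs

### Notation

Fix $1\le k\le n$ and write $[p]=\{1,\dots,p\}$. Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\mathbb C^n$, and let $\mathbb C^p$ be the span of the first $p$ vectors. Let $A\subset B\subset GL_n(\mathbb C)$ be the groups of diagonal and upper triangular matrices. For $K\subset[n]$ put $x_K=\operatorname{span}(\epsilon_a:a\in K)$. The $A$-fixed points of $\mathrm{Gr}=\mathrm{Gr}_k(\mathbb C^n)$ are the $x_K$ with $|K|=k$.

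Cohomology is equivariant for $\mathbb T=A\times\mathbb C^*$. The last factor acts trivially on base spaces and scales cotangent fibres with weight $h$. Let $z_u$ be the weight of $\epsilon_u$, and let $t_1,\dots,t_k$ be the Chern roots of the tautological bundle $\gamma$ on $\mathrm{Gr}$. All these variables are given degree $1$. We write $e(\cdot)$ for the equivariant Euler class, and put
$$E=\prod_{r,s=1}^k(t_r-t_s+h).$$
This class is denoted $e_h(\gamma^*\otimes\gamma)$ in [RTV1].

**Weight functions.** For $J=\{j_1<\dots<j_k\}\subset[n]$, let
$$W_J=h^k\,\operatorname{Sym}\prod_{r=1}^k\Bigg(\prod_{u<j_r}(t_r-z_u+h)\prod_{u>j_r}(t_r-z_u)\prod_{s>r}\frac{t_r-t_s+h}{t_r-t_s}\Bigg).$$
Here $u\in[n]$, $s\in[k]$, and $\operatorname{Sym}$ is the sum over all permutations of $t_1,\dots,t_k$. Multiplying by $\prod_{r<s}(t_r-t_s)$ gives an antisymmetric polynomial. So $W_J$ is a symmetric polynomial in $t$, and it defines a class of degree $kn$ in $H^*_{\mathbb T}(\mathrm{Gr})$.

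**The conormal class.** Split a $k$-subset $I\subset[n]$ into maximal blocks of consecutive integers. Let $p_1<\dots<p_l$ be their largest elements and $m_1,\dots,m_l$ their sizes. Let $\mathrm{Fl}$ be the variety of flags $L_1\subset\dots\subset L_l\subset\mathbb C^n$ with $\dim L_c=m_1+\dots+m_c$. Let $\pi:\mathrm{Fl}\to\mathrm{Gr}$ send a flag to $L_l$. The Schubert variety $S_I$ is resolved, via $\pi$, by
$$\tilde S_I=\{L_\bullet\in\mathrm{Fl}: L_c\subset\mathbb C^{p_c}\text{ for all }c\}.$$
With $C\tilde S_I\subset T^*\mathrm{Fl}$ its conormal bundle, define
$$\kappa_I=\pi_*[C\tilde S_I]\in H^*_{\mathbb T}(\mathrm{Gr}),$$
where $H^*_{\mathbb T}(T^*\mathrm{Fl})$ is identified with $H^*_{\mathbb T}(\mathrm{Fl})$.

**The sum $Y_I$.** The space $(\mathbb C^2)^{\otimes n}$ has a standard basis $v_J$, $J\subset[n]$. The lowering operator $e_{2,1}^{(u)}$ in the $u$-th factor sends $v_J$ to $v_{J\cup\{u\}}$ if $u\notin J$, and to $0$ otherwise. Put $\Sigma_p=e_{2,1}^{(1)}+\dots+e_{2,1}^{(p)}$, and define $c_J$ and $Y_I$ by
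$$\frac{\Sigma_{p_1}^{m_1}}{m_1!}\cdots\frac{\Sigma_{p_l}^{m_l}}{m_l!}\,v_\emptyset=\sum_Jc_Jv_J,\qquad Y_I=\sum_Jc_JW_J .$$
(In the notation of [RTV1], $p_c=i_{v(c)}$. The subscript of $\Sigma$ is misprinted there as $v(c)$; the examples there use $i_{v(c)}$.)

**Theorem 1** (Rimányi–Tarasov–Varchenko [RTV1, Theorem 4.4]). *For every $k$-subset $I\subset[n]$,*
$$(-1)^{\operatorname{codim}S_I}\,E\cdot\kappa_I=Y_I\qquad\text{in }H^*_{\mathbb T}(\mathrm{Gr}).$$

### Known proofs

I know of two routes to Theorem 1.

1. **Computing both sides.** The proof in [RTV1] lists the tangent weights of $\tilde S_I$ and $\mathrm{Fl}$, derives a product formula for $E\cdot[C\tilde S_I]$, and pushes it forward by a symmetrization formula. To recognize the result as $Y_I$, it obtains a closed formula for $Y_I$ from an identity of Tarasov and Varchenko [TV, Lemma 2.21]. It expands that formula into $2^k$ terms, shows that all but one vanish in cohomology, and applies a further symmetrization identity in each block.

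2. **Chern–Schwartz–MacPherson (CSM) classes.** Up to signs and homogenization, $\kappa_I$ is the push-forward of the total Chern class of $\tilde S_I$. Ohmoto's equivariant version [O] of MacPherson's theorem [M] expands it in CSM classes of Schubert cells, with Euler characteristics of fibres as coefficients. Rimányi and Varchenko [RV] identified those classes with $W_J/E$, using the theory of stable envelopes [MO, RTV2]. Related computations, by interpolation and by resolutions, are in [FR, FRW]. This deduction is short, but the work lies in the theorems it quotes.

### What is new

We give a direct, elementary proof of the following statement. Theorem 1 is the special case $Z=\tilde S_I$, as we check in Section 3.

**Theorem 2.** *Let $Z$ be a smooth projective $B$-variety of dimension $d$ with finitely many $A$-fixed points, and let $\varphi:Z\to\mathrm{Gr}$ be a $B$-equivariant morphism. For $f\in Z^A$ write $\varphi(f)=x_{J(f)}$. Then*
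$$(-1)^{k(n-k)-d}\,E\cdot\varphi_*e(T^*Z)=\sum_{f\in Z^A}W_{J(f)}\qquad\text{in }H^*_{\mathbb T}(\mathrm{Gr}).\tag{1}$$

Theorem 2 can also be deduced by the second route, so the contribution is the proof. Unlike the first route, it needs no symmetrization identity, no closed formula for $Y_I$, and no list of the tangent weights of the resolution. Unlike the second, it attaches no class to a Schubert cell. It therefore needs neither CSM theory, nor the existence of stable envelopes, nor the fact that $W_J/E$ is a cohomology class.

The degree count is borrowed from Maulik and Okounkov's uniqueness argument for stable envelopes [MO, §3.3], in the local form used in [RV] and [FR, Theorem 2.7]. Divisibility properties of weight functions like those below appear in [RTV2, Lemma 3.1] and in the proof of [FR, Theorem 5.1]. Their counterparts for characteristic classes of singular varieties appear in [W, RV, FRW]. The simplification comes from applying the count directly to the difference of the two sides of (1), where each required property can be checked in a few lines.

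We quote only two textbook facts [AB, AF].

**(F1)** Every class $\alpha\in H^*_{\mathbb T}(\mathrm{Gr})$ is represented by a polynomial in $t,z,h$ that is symmetric in $t$. Its restriction $\alpha|_K\in\mathbb C[z,h]$ to $x_K$ is obtained by substituting $(z_a)_{a\in K}$ for $t$. If all these restrictions vanish, then $\alpha=0$.

**(F2)** (Localization formula.) For $\varphi$ as in Theorem 2 and $\beta\in H^*_{\mathbb T}(Z)$,
$$(\varphi_*\beta)|_K=e(T_{x_K}\mathrm{Gr})\sum_{f\in Z^A,\ J(f)=K}\frac{\beta|_f}{e(T_fZ)}.$$
The weights of $T_fZ$ are nonzero linear forms in $z$. The weights of $T_{x_K}\mathrm{Gr}=\operatorname{Hom}(x_K,\mathbb C^n/x_K)$ are $z_u-z_a$ for $a\in K$, $u\notin K$.

## 2. Proof of Theorem 2

Let $X$ be the left side of (1), and put $D=X-\sum_fW_{J(f)}$. The class $X$ has degree $k^2+k(n-k)=kn$, so $D$ is homogeneous of degree $kn$.

Suppose $D\ne0$. By (F1) there is a $k$-subset $K$ with $D|_K\neq0$. Choose one for which $\sum_{a\in K}a$ is largest.

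We have $e(T^*Z)|_f=\prod_\chi(h-\chi)$, where $\chi$ runs over the $d$ weights of $T_fZ$, with multiplicity. So (F2) gives
$$X|_K=\sum_{f:\,J(f)=K}\ \ \prod_{a,u\in K}(z_a-z_u+h)\prod_{a\in K,\ u\notin K}(z_a-z_u)\ \prod_{\chi}\Big(1-\frac h\chi\Big).\tag{2}$$
By the definition of $W_J$,
$$W_J|_K=\sum_{(a_1,\dots,a_k)}h^k\prod_{r=1}^k\Bigg(\prod_{u<j_r}(z_{a_r}-z_u+h)\prod_{u>j_r}(z_{a_r}-z_u)\prod_{s>r}\frac{z_{a_r}-z_{a_s}+h}{z_{a_r}-z_{a_s}}\Bigg),\tag{3}$$
where the sum is over the orderings of $K$. If some $a_r>j_r$, the middle product vanishes. So we keep only the terms with
$$a_r\le j_r\quad\text{for all }r.$$

Every term of (2) and (3) lies in $\mathbb C(z)[h]$. The divisors in Steps 1 and 2 are monic in $h$, so divisibility of $D|_K$ in $\mathbb C(z)[h]$ implies divisibility in $\mathbb C[z,h]$.

**Step 1. $h^{k+1}$ divides $D|_K$.**

Put $P=h^k\prod_{a\in K}\prod_{u\in[n]\setminus\{a\}}(z_a-z_u)$. Every term of (2) is congruent to $P$ modulo $h^{k+1}$.

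A term of (3) with some $a_r<j_r$ has an extra factor $h$, from $u=a_r$ in the first product. The only other possible term has $a_r=j_r$ for all $r$. It occurs exactly when $J=K$, and it is congruent to $P$.

Thus both sides of (1) restrict to $\#\{f:J(f)=K\}\cdot P$ modulo $h^{k+1}$.

**Step 2. Let $a\in K$ and $u\ne a$. If $u\in K$ or $u<a$, then $z_a-z_u+h$ divides $D|_K$.**

We show that it divides every term of (2) and (3).

In a term of (3), write $a=a_r$. If $u=a_s$ with $s>r$, the factor occurs in the third product. Otherwise either $u<a_r\le j_r$, or $u=a_s\le j_s<j_r$ for some $s<r$. In both cases the factor occurs in the first product.

In a term of (2), the factor is visible if $u\in K$. So let $u\notin K$ and $u<a$. It suffices to show that $\chi=z_u-z_a$ is a weight of $T_fZ$, since then
$$1-\frac h\chi=\frac{z_a-z_u+h}{z_a-z_u}.$$
For $y\in\mathbb C$, let $g(y)$ send $\epsilon_a$ to $\epsilon_a+y\epsilon_u$ and fix the other basis vectors. It lies in $B$ because $u<a$. Let $\xi\in T_fZ$ be the velocity of the curve $g(y)f$ at $y=0$. For $\tau\in A$ we have $\tau g(y)\tau^{-1}=g(\tau_u\tau_a^{-1}y)$, so $\xi$ has weight $z_u-z_a$. Its image $d\varphi(\xi)$ is the velocity of $g(y)x_K$. This homomorphism $x_K\to\mathbb C^n/x_K$ sends $\epsilon_a$ to the class of $\epsilon_u$, which is nonzero. Hence $\xi\neq0$, as required.

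**Step 3. Let $a\in K$. If $u\notin K$ and $u>a$, then $z_a-z_u$ divides $D|_K$.**

Let $K'=(K\setminus\{a\})\cup\{u\}$. By the choice of $K$, we have $D|_{K'}=0$. By (F1), the polynomials $D|_K$ and $D|_{K'}$ agree when $z_a=z_u$.

**The count.** Steps 2 and 3 give one linear factor of $D|_K$ for each of the $k(n-1)$ pairs $(a,u)$ with $a\in K$ and $u\ne a$. No two of these factors are proportional, and none is proportional to $h$. Together with Step 1, they give a divisor of $D|_K$ of degree
$$k(n-1)+(k+1)=kn+1.$$
But $D|_K$ is nonzero of degree $kn$. This contradiction proves that $D=0$. ∎

## 3. Proof of Theorem 1

Take $Z=\tilde S_I$, with inclusion $\iota:Z\to\mathrm{Fl}$, and put $\varphi=\pi\circ\iota$. The variety $Z$ is a tower of Grassmann bundles, so it is smooth and projective. It is $B$-stable, and $k(n-k)-\dim Z=\operatorname{codim}S_I$. Its $A$-fixed points are the coordinate flags $L_c=x_{K_1\cup\dots\cup K_c}$, where
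$$K_1,\dots,K_l\ \text{ are disjoint},\qquad K_c\subset[p_c],\qquad |K_c|=m_c.\tag{4}$$
So Theorem 2 applies. It remains to identify the two sides of (1).

*The left side.* The conormal bundle is defined by the exact sequence
$$0\to CZ\to T^*\mathrm{Fl}|_Z\to T^*Z\to0.$$
The class of a subbundle in the total space of a vector bundle is the Euler class of the quotient. Pushing forward from $T^*\mathrm{Fl}|_Z$ to $T^*\mathrm{Fl}$ gives $[CZ]=\iota_*e(T^*Z)$. Hence $\kappa_I=\varphi_*e(T^*Z)$.

*The right side.* The operators $e_{2,1}^{(u)}$ commute and have square zero, so
$$\frac{\Sigma_p^m}{m!}=\sum_{M\subset[p],\ |M|=m}\ \prod_{u\in M}e_{2,1}^{(u)}.$$
Thus $c_J$ counts the tuples (4) with union $J$. These are the fixed points $f$ with $J(f)=J$. Hence $Y_I=\sum_{f\in Z^A}W_{J(f)}$, and (1) is the assertion of Theorem 1. ∎

**Example.** Let $n=4$ and $I=\{2,4\}$. The fixed points of $\tilde S_I$ correspond to the six pairs $(a,b)$ with $a\in[2]$ and $b\in[4]\setminus\{a\}$. Two of them lie over the singular point $x_{\{1,2\}}$ of $S_I$. Therefore
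$$-E\cdot\kappa_{\{2,4\}}=2W_{\{1,2\}}+W_{\{1,3\}}+W_{\{1,4\}}+W_{\{2,3\}}+W_{\{2,4\}},$$
in agreement with [RTV1].
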